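\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Disc}{\mathsf{Disk}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\RB}{\mathbf{RB}}
\newcommand{\be}{\mathbf e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Vsub}{\mathcal V_{\le1}}
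\newcommand{\eps}{\varepsilon}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{Countably based FS-domains have no universal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no universal countably based FS-domain. We construct continuum many countably based FS-domains, each consisting of the formal balls of a ten-dimensional nilpotent group, such that a second-countable space has only countably many of them as retracts, even approximately. We deduce that there are exactly $2^{2^{\aleph_0}}$ cartesian closed categories between the RB-domains and the FS-domains that are closed under retracts and bilimits. Both results strengthen the theorem of Chen, Kou and Lyu that not every FS-domain is an RB-domain.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Since the beginning of domain theory, data types have been described as retracts of one universal domain. Scott \cite{Scott1976} did this for the countably based continuous lattices. Gunter \cite{Gunter1987} constructed a universal countably based bifinite domain, which is also universal for the countably based RB-domains. The category $\RB$ of RB-domains is contained in the category $\FS$ of FS-domains, which Jung \cite{Jung1990} identified as one of the two maximal cartesian closed full subcategories of pointed continuous domains. The question whether $\RB=\FS$ was settled only recently. Chen, Kou and Lyu \cite{CKL} proved that Lawson's domain $\Disc$ of closed planar disks is an FS-domain outside $\RB$. Abbadini \cite{Abbadini} independently found a counterexample consisting of squares, and Chen \cite{Chen} showed that the domain of a proper cone belongs to $\RB$ only if the cone is simplicial.

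These results say that finite posets are not enough to build all FS-domains. They leave open the possibility that a somewhat larger supply of building blocks is enough, for instance the cone domains, or the probabilistic powerdomains of finite posets used in \cite{FVA}. In this paper we show that no countable supply is enough, and we count the categories that lie in the gap.

Write $\cc=2^{\aleph_0}$. We call a full subcategory of $\FS$ \emph{admissible} if it contains the finite pointed posets and is closed under finite products, function spaces, retracts and bilimits. The least admissible category is $\RB$ and the largest is $\FS$, so the theorem of \cite{CKL} says that there are at least two. We construct countably based FS-domains $D_\lambda$, $0<\lambda<1$, and prove the following.
\begin{itemize}
\item If $\kappa$ is infinite, a topological space with a base of cardinality at most $\kappa$ has at most $\kappa$ of the $D_\lambda$ as retracts, even approximately (Theorem~\ref{thm:count}). Hence there is no universal countably based FS-domain, and the least number of countably based domains that generate $\FS$ is $\cc$ (Theorem~\ref{thm:universal}).
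\item There are exactly $2^{\cc}$ admissible categories, and the power set of $\R$ order-embeds in their lattice (Theorem~\ref{thm:main}).
\end{itemize}
Together with the recent theorem of Xi, Shen and Zhao \cite{XSZ} that $\FS$ is closed under the probabilistic powerdomain, the proof also gives exactly $2^\cc$ admissible categories closed under that construction (Corollary~\ref{cor:prob}).

The domain $D_\lambda$ is defined like $\Disc$, with the plane replaced by a two-step nilpotent group whose commutator records four lines of cross-ratio $\lambda$. The main idea is that a monotone map $D_\lambda\to D_\mu$ which is uniformly close to the identity in the first seven coordinates has, somewhere, a derivative close to the identity. This derivative preserves commuting pairs, and therefore $\lambda=\mu$. Uniform closeness can be tested by finitely many Scott-open conditions, and so a space with a small base can serve only few values of $\lambda$.

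Several ideas come from earlier work. Testing a cone-monotone map against a smooth function is the method of \cite{CKL}, and approximation through a class of building blocks is the framework of \cite{FVA}. The use of nilpotent groups is modelled on Pansu's theorem that Lipschitz maps between Carnot groups are infinitesimally homomorphisms \cite{Pansu}. The counting argument follows the pattern of Johnson and Szankowski's proof that there is no complementably universal separable Banach space \cite{JS}.

Section~\ref{sec:prelim} contains the definitions and the results that we quote. Section~\ref{sec:model} introduces the domains $D_\lambda$ and the finite test. Section~\ref{sec:cone} studies derivatives of maps that are monotone for the Lorentz cone. Section~\ref{sec:universal} proves that there is no universal domain, and Section~\ref{sec:many} counts the admissible categories.

\section{Preliminaries}\label{sec:prelim}

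In this section we fix terminology, prove two general lemmas on FS-domains, and state the classical theorems used later.

\subsection{Domain-theoretic definitions and approximable domains}

We follow \cite{AJ,Gierz}. A \emph{domain} is a continuous dcpo with a least element $\bot$, and it always carries its Scott topology. A domain has a countable basis if and only if this topology is second countable. We write $[D\to E]$ for the dcpo of Scott-continuous maps. A domain $D$ is a \emph{bilimit} of domains $D_j$ if there are embedding--projection pairs $e_j:D_j\to D$, $r_j:D\to D_j$ such that the maps $e_jr_j$ form a directed family with supremum $\id_D$.

\begin{definition}\cite{Jung1990}
A map $f\in[D\to D]$ is \emph{finitely separated} if there is a finite set $X\subseteq D$ such that each $y\in D$ satisfies $f(y)\le x\le y$ for some $x\in X$. A domain is an \emph{FS-domain} if its identity is a directed supremum of finitely separated maps.
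\end{definition}

A finitely separated map satisfies $f(y)\ll y$ for all $y$. The category $\FS$ is closed under finite products, function spaces, retracts and bilimits; see \cite[Section~4.2.2]{AJ} and \cite[Section~II-2]{Gierz}. If $D$ is an FS-domain, then $[D\to D]$ is continuous and composition is Scott-continuous. Hence
\begin{equation}\label{eq:square}
 \text{for every } f\ll\id_D \text{ there is } g\ll\id_D \text{ with } f\le g\circ g .
\end{equation}

The next definition is a variant of the one in \cite{FVA}. We allow arbitrary spaces as building blocks.

\begin{definition}
Let $\cA$ be a class of topological spaces. A domain $D$ is \emph{$\cA$-approximable} if $\id_D$ is the supremum of a directed family of maps $\psi_i\circ\varphi_i$, where $\varphi_i:D\to U_i$ and $\psi_i:U_i\to D$ are continuous and $U_i\in\cA$.
\end{definition}

Retracts of members of $\cA$ are $\cA$-approximable. If $\cA$ is the class of finite posets, the $\cA$-approximable domains are the RB-domains. For a class $\cG$ of FS-domains, let $\langle\cG\rangle$ be the least admissible category containing $\cG$.

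\begin{lemma}\label{lem:closure}
Let $\cA$ be a class of FS-domains that contains the finite ones up to isomorphism and is closed under binary products and function spaces. Then the $\cA$-approximable FS-domains form an admissible category.
\end{lemma}

\begin{proof}
Let $(g_i)$ and $(g'_j)$ be approximating families on $D$ and $E$ that factor through $U_i$ and $U'_j$. The maps $g_i\times g'_j$ factor through $U_i\times U'_j$, and the maps $f\mapsto g'_jfg_i$ on $[D\to E]$ factor through $[U_i\to U'_j]$. Both families are directed with supremum the identity. If $r:D\to D'$ is a retraction with section $e$, use the maps $rg_ie$.

Let $D$ be a bilimit of domains $D_j$ with approximating families $(g_{j,i})_i$, and let $f\ll\id_D$. Choose $g$ as in \eqref{eq:square}. Then $g\ll e_jr_j$ for some $j$, so $g\le h:=e_jg_{j,i}r_j$ for some $i$. The map $gh$ factors through a member of $\cA$, and $f\le gh\le g\ll\id_D$. Thus the maps way below $\id_D$ that factor through a member of $\cA$ are cofinal among all maps way below $\id_D$. They therefore form a directed family with supremum $\id_D$.
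\end{proof}

\begin{lemma}\label{lem:countable}
Every FS-domain is a bilimit of countably based retracts of itself. Consequently, an admissible category is determined by its countably based members, and there are at most $2^\cc$ admissible categories.
\end{lemma}

\begin{proof}
Consider sequences $f_n\ll\id_D$ with $f_n\le f_{n+1}\circ f_{n+1}$. Such a sequence is increasing, and $r=\sup_nf_n$ satisfies $r\circ r=r\le\id_D$. By \eqref{eq:square}, every $f\ll\id_D$ starts such a sequence, and any two such sequences are dominated termwise by a third. The projections $r$ are therefore directed with supremum $\id_D$.

Each $f_n$ lies below a finitely separated map, so it has a finite separating set $X_n$. If $y\ll y'$ in $r(D)$, then $y\le rf_n(y')\le r(x)\le y'$ for some $n$ and some $x\in X_n$. Hence $\bigcup_nr(X_n)$ is a countable basis of $r(D)$. Finally, a countably based domain is determined by the way-below relation on a countable basis, so there are at most $\cc$ of them up to isomorphism.
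\end{proof}

\subsection{Analytic and descriptive set-theoretic conventions}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms, and $\cL^k$ for Lebesgue measure on $\R^k$. On $\R^2$ we put $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$.

\begin{theorem}[Stepanov's theorem]\cite[3.1.9]{Federer}\label{thm:stepanov}
A map $F$ from an open subset of $\R^k$ to $\R^n$ is differentiable at almost every point $q$ at which $\limsup_{q'\to q}|F(q')-F(q)|/|q'-q|<\infty$.
\end{theorem}

\begin{theorem}[Weak-type inequality for the Beurling transform]\cite[Chapter~4]{AIM}\label{thm:beurling}
There is a constant $c$ such that, for every compactly supported smooth $w:\R^2\to\mathbb C$ and every $s>0$,
\[
 \cL^2\{|\partial w|>s\}\le\frac cs\int_{\R^2}|\bar\partial w|.
\]
\end{theorem}

The following facts are needed only in Section~\ref{sec:many}. The numbers refer to \cite{Kechris}.

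\begin{theorem}\label{thm:dst}
Let $S$ and $X$ be Polish spaces.
\begin{enumerate}
\item \textup{(21.6, 8.38)} Analytic subsets of $S$ have the Baire property. Countably many sets with the Baire property have Borel traces on a common dense $G_\delta$ subset of $S$.
\item \textup{(Jankov--von Neumann, 18.1)} If $Y\subseteq S\times X$ is Borel, there is a Baire measurable map on the projection of $Y$ to $S$ whose graph lies in $Y$.
\item \textup{(Kuratowski--Ulam, 8.41)} A subset of $S\times X$ that has the Baire property, and whose sections in $X$ are all meagre, is meagre.
\item \textup{(Mycielski, 19.1)} If $X$ is nonempty and perfect, and $R_i\subseteq X^{k_i}$ is meagre for $i\in\N$, there is a Cantor set $\Gamma\subseteq X$ such that no tuple of distinct points of $\Gamma$ lies in any $R_i$.
\end{enumerate}
\end{theorem}

\section{Order properties of the ball models and the finite test}\label{sec:model}

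Put $V=\R^2\times\R^4$ and $Z=\R^4$. For $0<\lambda<1$, consider the pairwise independent plane vectors
\[
 u^\lambda_1=(1,0),\qquad u^\lambda_2=(0,1),\qquad u^\lambda_3=(1,1),\qquad u^\lambda_4=(1,\lambda).
\]
Define an alternating bilinear map $\omega_\lambda:V\times V\to Z$ by
\[
 \omega_\lambda\bigl((x,y),(x',y')\bigr)=\bigl(\det(u^\lambda_i,x)\,y'_i-\det(u^\lambda_i,x')\,y_i\bigr)_{1\le i\le4}.
\]
Since $|u_i^\lambda|\le2$, we have $|\omega_\lambda(v,v')|\le2(|x||y'|+|x'||y|)\le2|v||v'|$. The set $M=\R\times V\times Z=\R^{11}$ is a group under
\[
 (t,v,z)*(t',v',z')=\bigl(t+t',\ v+v',\ z+z'+\omega_\lambda(v,v')\bigr),
\]
with inverse $m\mapsto-m$. Right translations are affine with determinant $1$, so they preserve $\cL^{11}$.

Put $N(t,v,z)=\max\{|v|,|z|^{1/2}\}$. The bound on $\omega_\lambda$ gives $N(m*m')\le N(m)+N(m')$. Hence, for $m=(t,v,z)$ and $m'=(t',v',z')$, the formula
\[
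 d_\lambda(m,m')=N(m^{-1}*m')=\max\bigl\{|v'-v|,\ |z'-z-\omega_\lambda(v,v')|^{1/2}\bigr\}
\]
defines a metric on the coordinates $(v,z)$. Since $|\omega_\lambda(v,v')|\le2|v||v'-v|$, each $d_\lambda$ induces the Euclidean topology on $V\times Z$, and so does $\sup_\lambda d_\lambda$. Closed $d_\lambda$-balls are compact. We order $M$ by
\[
 m\le_\lambda m'\quad\Longleftrightarrow\quad d_\lambda(m,m')\le t'-t .
\]
This order is invariant under left translations.

\begin{definition}
Let $H=\{(t,v,z)\in M:t\le0\}$. The poset $D_\lambda$ is $(H,\le_\lambda)$ with a least element $\bot$ adjoined.
\end{definition}

The point $(t,v,z)$ is the formal ball with centre $(v,z)$ and radius $-t$. We write $\be$ for the unit vector in the $t$-direction, in every space that has one. Let
\[
 C=\{(t,v)\in\R\times V:|v|\le t\}
\]
be the Lorentz cone, and let $\le_C$ be the order it induces. The projection $\pi(t,v,z)=(t,v)$ is monotone from $\le_\lambda$ to $\le_C$ for every $\lambda$.

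\begin{lemma}\label{lem:net}
Let $K\subseteq H$ be compact and $\eta>0$. There is a finite set $\Sigma\subseteq H$ of rational points such that, for every $m\in K$, some $p\in\Sigma$ satisfies $m-\eta\be\le_\lambda p\le_\lambda m$ for all $\lambda$.
\end{lemma}

\begin{proof}
The metric $\rho(m,m')=|t-t'|+\sup_\lambda d_\lambda(m,m')$ induces the Euclidean topology on $M$. Cover $K$ by finitely many open $\rho$-balls of radius $\eta/2$, each meeting $K$, with centres $p+\frac\eta2\be$ where $p$ is rational. If $m$ lies in the ball belonging to $p$, then both inequalities hold. In particular $p\in H$.
\end{proof}

The FS property in the next proposition is a case of Lawson's theorem \cite{Lawson}.

\begin{proposition}\label{prop:fs}
Each $D_\lambda$ is an FS-domain, with a basis consisting of $\bot$ and the rational points of $H$. Directed subsets of $H$ converge to their suprema in the Euclidean topology, and $m\ll m'$ holds in $H$ if and only if $d_\lambda(m,m')<t'-t$.
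\end{proposition}

\begin{proof}
The formal balls of a complete metric space form a continuous dcpo, with directed suprema and way-below relation as stated \cite{EH}. Lemma~\ref{lem:net} gives the basis. Put $f_n(m)=m-\be/n$ if $-n\be\ll m$, and $f_n(m)=\bot$ otherwise. These maps are Scott-continuous and increase to the identity. The set $\{m\in H:-n\be\ll m\}$ is bounded, so $f_n$ is finitely separated by Lemma~\ref{lem:net}.
\end{proof}

The maps $(t,x)\mapsto(t,(x,0),0)$ and $(t,(x,y),z)\mapsto(t,x)$ exhibit $\Disc$ as a retract of every $D_\lambda$.

For $0<r\le4$, put
\[
 \Omega_r=\{m=(t,v,z)\in M:|t+5|<r,\ N(m)<r\}\subseteq H .
\]
These open sets do not depend on $\lambda$. The following lemma obtains a two-sided uniform estimate on $\Omega_4$ from finitely many lower bounds. The upper bound comes from the maximal elements of $H$.

\begin{lemma}\label{lem:test}
For every $\eps>0$ there are a finite set $\Sigma\subseteq H$ of rational points and sets $O_p\subseteq H$, $p\in\Sigma$, with the following properties.
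\begin{enumerate}
\item $O_p$ is a Scott-open neighbourhood of $p$ in every $D_\lambda$.
\item If $F:D_\lambda\to D_\mu$ is monotone and $F(p)\in O_p$ for all $p\in\Sigma$, then $F(\Omega_4)\subseteq H$ and $|\pi F-\pi|\le\eps$ on $\Omega_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\eps/6$ and $K=\{m\in H:t\ge-9,\ N(m)\le13\}$. Take $\Sigma$ from Lemma~\ref{lem:net}, and put
\[
 O_p=\{m\in H:\pi(m)-\pi(p)+\eta\be\in\Int C\}.
\]
This set contains $p$, is an upper set, and is relatively open in $H$. So it is Scott open by Proposition~\ref{prop:fs}.

Let $F$ be as in (2). For $m\in K$, choose $p$ as in Lemma~\ref{lem:net}. Then $F(m)\ge F(p)\ne\bot$, and
\begin{equation}\label{eq:lower}
 \pi(m)-2\eta\be\ \le_C\ \pi(p)-\eta\be\ \le_C\ \pi F(p)\ \le_C\ \pi F(m).
\end{equation}
Now let $m=(t,v,z)\in\Omega_4$, put $r=-t$, and fix a unit vector $u\in V$. The points $m^\pm=m*(r,\pm ru,0)$ lie in $K$ and above $m$. Write $\pi F(m)=(h,f)$ and $\pi F(m^\pm)=(h^\pm,f^\pm)$. Since $h^\pm\le0$, inequality \eqref{eq:lower} at $m^\pm$ and monotonicity give
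\[
 |f^\pm-(v\pm ru)|\le2\eta,\qquad |f^\pm-f|\le-h .
\]
Hence $2r\le4\eta-2h$, that is, $h\le t+2\eta$. By \eqref{eq:lower} at $m$, we have $|f-v|\le h-t+2\eta$. Therefore $|h-t|\le2\eta$ and $|f-v|\le4\eta$, which proves (2).
\end{proof}

\section{Lorentz cone and derivatives of monotone maps}\label{sec:cone}

In this section $\R^3=\R\times\R^2$ carries the order of the cone $C_2=\{(t,\xi):|\xi|\le t\}$, which is the order of $\Disc$, and $\R\times V$ carries the order $\le_C$. Let $B_r$ be the open ball of radius $r$ about $0$ in $\R^3$. We fix a linear isometry $j:\R^2\to V$ and put $\iota(t,\xi)=(t,j\xi)$. After a rotation of $V$, the map $\iota$ is the inclusion of the coordinates $0,1,2$. In particular, no constant below depends on $j$.

The first lemma is well known for cone-monotone functions; compare \cite{CC}.

\begin{lemma}\label{lem:diff}
Every monotone map from $B_2$, or from $(\Omega_4,\le_\lambda)$, to $\R\times V$ is Lebesgue measurable. Every monotone map $F:B_2\to\R\times V$ is differentiable almost everywhere.
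\end{lemma}

\begin{proof}
Let $E$ be an upper subset of $B_2$ or $\Omega_4$. If $q$ lies in the closure of $E$ and $s>0$, then $q+s\be$ is interior to $E$ whenever it lies in the ambient open set. So the relative boundary of $E$ meets each line parallel to $\be$ at most once. It is null by Fubini's theorem, and $E$ is measurable. Since the real functions $F_0$ and $F_0+F_i$ are monotone, $F$ is measurable.

For the second assertion put $\Delta(q,r)=F_0(q+r\be)-F_0(q-r\be)$, which is increasing in $r$. The set of $q$ with $\limsup_kk\Delta(q,1/k)<\infty$ is measurable. By Lebesgue's theorem on monotone functions it has full measure on each segment parallel to $\be$, and hence in $B_2$. If $|q'-q|\le r$ and $r$ is small, then $q$ and $q'$ lie between $q-2r\be$ and $q+2r\be$. It follows that $|F(q')-F(q)|\le2\sqrt2\,\Delta(q,2r)$. Now apply Theorem~\ref{thm:stepanov}.
\end{proof}

Let $\mathcal K$ be the closed cone of linear maps $A:\R^3\to\R\times V$ with $A(C_2)\subseteq C$, and put
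\[
 \Theta(A)=2A_{00}-A_{11}-A_{22}.
\]

\begin{lemma}\label{lem:matrix}
For every $\eta>0$ there is $L>0$ such that
\[
 \|A-A_{00}\,\iota\|\le\eta A_{00}+L\,\Theta(A)\qquad(A\in\mathcal K).
\]
\end{lemma}

\begin{proof}
Write $\be_0=\be,\be_1,\be_2$ for the first three coordinate vectors. For $i=1,2$, the vectors $A(\be_0\pm\be_i)$ lie in $C$, and their $t$-coordinates have sum $2A_{00}$. Hence $\|A\|$ is at most a constant times $A_{00}$, and the slice $\mathcal K_1=\{A\in\mathcal K:A_{00}=1\}$ is compact. Moreover,
\[
 2(A_{00}-A_{ii})=(\be_0-\be_i)\cdot A(\be_0+\be_i)+(\be_0+\be_i)\cdot A(\be_0-\be_i),
\]
and both terms are nonnegative. Thus $\Theta\ge0$ on $\mathcal K$.

If $\Theta(A)=0$, all four terms vanish, so $A(\be_0\pm\be_i)$ is a multiple of $\be_0\pm\be_i$. Then $A\be_0\in\spn(\be_0,\be_1)\cap\spn(\be_0,\be_2)$, and it follows that $A=A_{00}\iota$. Consequently $\Theta$ has a positive lower bound on the compact set $\{A\in\mathcal K_1:\|A-\iota\|\ge\eta\}$. This gives the inequality on $\mathcal K_1$, and homogeneity gives it on $\mathcal K$.
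\end{proof}

We can now show that uniform closeness to $\iota$ forces the derivative to be close to $\iota$ in measure.

\begin{proposition}\label{prop:measure}
For every $\delta>0$ there is $\eps>0$ such that every monotone map $F:B_2\to\R\times V$ with $|F-\iota|\le\eps$ satisfies
\[
 \cL^3\{q\in B_1:\|DF(q)-\iota\|>\delta\}\le\delta .
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:\R^3\to[0,1]$ that equals $1$ on $B_1$ and has compact support in $B_{3/2}$. The letter $c$ denotes constants that depend only on $\chi$. Let $0<\eta,\eps\le1$, and take $L$ from Lemma~\ref{lem:matrix}.

Suppose first that $F$ is a smooth monotone map on $B_{3/2}$ with $|F-\iota|\le\eps$. Then $DF$ takes values in $\mathcal K$. Put $a=(DF)_{00}$ and $R=DF-a\iota$. Integration by parts gives
\[
 \Bigl\|\int\chi\,(DF-\iota)\Bigr\|=\Bigl\|\int(F-\iota)\otimes\nabla\chi\Bigr\|\le c\eps .
\]
Since $\Theta$ is linear and $\Theta(\iota)=0$, we obtain $\int\chi\,\Theta(DF)\le c\eps$ and $\int\chi a\le c$. By Lemma~\ref{lem:matrix},
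\begin{equation}\label{eq:R}
 \int\chi\|R\|\le c(\eta+L\eps).
\end{equation}

It remains to control the scalar $a$. Define
\[
 w(t,\xi)=\chi\cdot(F_1+iF_2-\xi_1-i\xi_2),
\]
and let $\partial$ and $\bar\partial$ act on the variable $\xi$. We have
\[
 |\bar\partial(F_1+iF_2)|\le2\|R\|,\qquad|\partial(F_1+iF_2)-a|\le2\|R\| .
\]
The first inequality and \eqref{eq:R} give $\int|\bar\partial w|\le c(\eta+L\eps+\eps)$. The second gives
\[
 \|DF-\iota\|\le\|R\|+|a-1|\le3\|R\|+|\partial w|\qquad\text{on }B_1.
\]
Apply Markov's inequality to $\|R\|$. Apply Theorem~\ref{thm:beurling} to $w(t,\cdot)$ for each $t$, and integrate over $t$. This yields
\[
 \cL^3\{q\in B_1:\|DF(q)-\iota\|>\delta\}\le\frac c\delta\,(\eta+L\eps+\eps).
\]
We choose first $\eta$ and then $\eps$ so that the right-hand side is at most $\delta$.

For general $F$, put $F^s=F*\phi_s$, where now $*$ is convolution and $\phi_s$ is a standard nonnegative even mollifier of radius $s<1/2$. On $B_{3/2}$ the map $F^s$ is smooth and monotone, and $|F^s-\iota|\le\eps$. If $F$ is differentiable at $q\in B_1$, then
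\[
 DF^s(q)-DF(q)=\int\bigl(F(q-y)-F(q)+DF(q)y\bigr)\otimes\nabla\phi_s(y)\,dy\longrightarrow0
\]
as $s\to0$. By Lemma~\ref{lem:diff} this holds almost everywhere. Fatou's lemma, applied to the indicators of the sets $\{\|DF^s-\iota\|>\delta\}$, transfers the estimate to $F$.
\end{proof}

A map with finite image has derivative zero wherever it is differentiable. So Proposition~\ref{prop:measure} can replace the matrix-cone argument of \cite{CKL} in the proof that $\Disc$ is not an RB-domain. Unlike that argument, it also gives information about maps with infinite image, which is what we need below.

\section{There is no universal countably based FS-domain}\label{sec:universal}

We first show that derivatives of monotone maps preserve commuting pairs, and that these pairs determine $\lambda$. The following lemma is an order-theoretic version of the fact that Lipschitz surfaces in a Heisenberg group are isotropic; compare \cite{Pansu,AK}.

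\begin{lemma}\label{lem:isotropic}
Let $F=(h,f,\zeta):B_2\to(M,\le_\mu)$ be monotone, and suppose that $\pi F=(h,f)$ is differentiable at $q$. Then $\omega_\mu(Df(q)\alpha,Df(q)\beta)=0$ for all $\alpha,\beta\in\R^3$.
\end{lemma}

\begin{proof}
By bilinearity we may assume that $\alpha,\beta\in C_2$. After translating the argument, and translating the values on the left, we may assume that $q=0$ and $F(0)=0$. For $q'\le q''$, monotonicity gives
\begin{equation}\label{eq:step}
 \bigl|\zeta(q'')-\zeta(q')-\omega_\mu(f(q'),f(q''))\bigr|\le\bigl(h(q'')-h(q')\bigr)^2 .
\end{equation}
Put $a=Df(0)\alpha$, $b=Df(0)\beta$ and $\theta=(Dh(0)\alpha)^2+(Dh(0)\beta)^2$. Fix $n$. For small $r>0$, consider the chain that goes from $0$ to $r\alpha$ in $n$ equal steps, and then to $r\alpha+r\beta$ in $n$ equal steps. Up to errors $o(r^2)$, the term $\omega_\mu(f(q'),f(q''))$ is $0$ on each of the first $n$ steps and $r^2\omega_\mu(a,b)/n$ on each of the others. Summing \eqref{eq:step}, we get
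\[
 \bigl|\zeta(r\alpha+r\beta)-r^2\omega_\mu(a,b)\bigr|\le r^2\theta/n+o(r^2)\qquad(r\to0).
\]
Exchanging $\alpha$ and $\beta$ gives the same estimate with $-\omega_\mu(a,b)$ in place of $\omega_\mu(a,b)$. Hence $|\omega_\mu(a,b)|\le\theta/n$ for every $n$.
\end{proof}

Put $a_i=(u_i^\lambda,0)\in V$, and let $b_1,\dots,b_4$ be the standard basis of $V_2=\{0\}\times\R^4$. Thus $a_1,a_2,b_1,\dots,b_4$ is the standard basis of $V$. Let $\mathcal P_\lambda$ consist of the eleven planes
\[
 \R^2\times\{0\},\qquad\spn(b_i,b_k)\quad(i<k),\qquad\spn(a_i,b_i)\quad(1\le i\le4).
\]
The map $\omega_\lambda$ vanishes on $P\times P$ for each $P\in\mathcal P_\lambda$.

\begin{lemma}\label{lem:cross}
Let $A:V\to V$ be linear, with $|Av-v|\le1/3$ for each standard basis vector $v$. If $\omega_\mu$ vanishes on $AP\times AP$ for every $P\in\mathcal P_\lambda$, then $\lambda=\mu$.
\end{lemma}

\begin{proof}
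Since $\|A-I\|\le\sqrt6/3<1$, the map $A$ is invertible. Fix $i$ and write $Ab_i=(x,y)$. The linear map $\omega_\mu(Ab_i,\cdot):V\to Z$ vanishes on the five-dimensional space $A(V_2+\R a_i)$, so its rank is at most $1$.

On $V_2$ this map is $y'\mapsto(\det(u_k^\mu,x)y'_k)_k$, which has rank at least $3$ unless $x=0$. Hence $x=0$. On $\R^2\times\{0\}$ it is $x'\mapsto(-\det(u^\mu_k,x')y_k)_k$, which has rank $2$ if two coordinates of $y$ are nonzero. Since $y_i\ne0$, the vector $Ab_i$ is a nonzero multiple of $b_i$.

Thus $AV_2=V_2$, and $A$ induces an invertible map $B$ on $V/V_2=\R^2$. The equation $\omega_\mu(Aa_i,Ab_i)=0$ now says that $\det(u_i^\mu,Bu_i^\lambda)=0$. The cases $i=1,2,3$ show that $B$ is a scalar, and the case $i=4$ gives $\lambda=\mu$.
\end{proof}

Each plane of $\mathcal P_\lambda$ decomposes $M$ into copies of the ordered space $\R^3$. We apply Proposition~\ref{prop:measure} on all these copies and look for a point that is good for all eleven planes.

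\begin{proposition}\label{prop:rigid}
There is $\eps_0>0$, independent of $\lambda$ and $\mu$, with the following property. If $F:(\Omega_4,\le_\lambda)\to(M,\le_\mu)$ is monotone and $|\pi F-\pi|\le\eps_0$, then $\lambda=\mu$.
\end{proposition}

\begin{proof}
Choose $0<\delta\le1/3$ with $11\,\delta\,\cL^{11}(\Omega_2)<\cL^3(B_1)\,\cL^{11}(\Omega_1)$, and let $\eps_0$ be given by Proposition~\ref{prop:measure}. In this proof $*$ is the product belonging to $\lambda$. Write $\pi F=(h,f)$. For $m\in\Omega_3$ and $v\in W=\{a_1,\dots,a_4,b_1,\dots,b_4\}$, put
\[
 \partial_vf(m)=\lim_{k\to\infty}k\bigl(f(m*(0,v/k,0))-f(m)\bigr)
\]
when the limit exists. For $P\in\mathcal P_\lambda$, call $m$ \emph{$P$-good} if there is a linear map $A_P:P\to V$ such that
\[
 \partial_vf(m)=A_Pv\quad(v\in W\cap P),\qquad |A_Pv-v|\le|v|/3\quad(v\in P),\qquad\omega_\mu(A_PP,A_PP)=0 .
\]
The set $W\cap P$ spans $P$, so these are Borel conditions on the limits $\partial_vf(m)$. By Lemma~\ref{lem:diff}, the set $X_P\subseteq\Omega_3$ of points that are not $P$-good is measurable.

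Fix $P$ and a linear isometry $j:\R^2\to P$, and put $\gamma(t,\xi)=(t,j\xi,0)$. Since $\omega_\lambda$ vanishes on $P\times P$, we have $\gamma(q+q')=\gamma(q)*\gamma(q')$. For $m\in\Omega_2$, the map
\[
 F_m:B_2\to(M,\le_\mu),\qquad F_m(q)=F(m*\gamma(q)),
\]
is therefore well defined and monotone, and $|\pi F_m-\pi(m)-\iota|\le\eps_0$. Suppose that $\pi F_m$ is differentiable at $q\in B_1$ with $\|D(\pi F_m)(q)-\iota\|\le\delta$. Let $A_P(j\xi)$ be the $V$-component of $D(\pi F_m)(q)(0,\xi)$. By Lemma~\ref{lem:isotropic}, this map shows that $m*\gamma(q)$ is $P$-good. Lemma~\ref{lem:diff} and Proposition~\ref{prop:measure} thus give
\[
 \cL^3\{q\in B_1:m*\gamma(q)\in X_P\}\le\delta\qquad(m\in\Omega_2).
\]
The map $(m,q)\mapsto(m*\gamma(q),q)$ is a diffeomorphism of $M\times\R^3$, so Tonelli's theorem applies. For $q\in B_1$ we have $\Omega_1*\gamma(-q)\subseteq\Omega_2$, and right translations preserve measure. Hence
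\[
 \delta\,\cL^{11}(\Omega_2)\ \ge\ \int_{B_1}\cL^{11}\{m\in\Omega_2:m*\gamma(q)\in X_P\}\,dq\ \ge\ \cL^3(B_1)\,\cL^{11}(X_P\cap\Omega_1).
\]

By the choice of $\delta$, some $m\in\Omega_1$ is $P$-good for all eleven planes. Define a linear map $A:V\to V$ by $Av=\partial_vf(m)$ for the standard basis vectors $v$. Since $m$ is good for $\R^2\times\{0\}$, the same formula holds for $a_3$ and $a_4$. So $A$ restricts to $A_P$ on each $P\in\mathcal P_\lambda$, and Lemma~\ref{lem:cross} gives $\lambda=\mu$.
\end{proof}

From now on, $\Sigma$ and $(O_p)_{p\in\Sigma}$ are given by Lemma~\ref{lem:test} for $\eps=\eps_0$. For a topological space $U$, let $\Lambda(U)$ be the set of all $\lambda\in(0,1)$ for which there are continuous maps $\varphi:D_\lambda\to U$ and $\psi:U\to D_\lambda$ with
\[
 \psi\varphi(p)\in O_p\qquad(p\in\Sigma).
\]
Since $\Sigma$ is finite and each $O_p$ is a Scott-open neighbourhood of $p$,
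\begin{equation}\label{eq:detect}
 D_\lambda\text{ is $\cA$-approximable}\quad\Longrightarrow\quad\lambda\in\Lambda(U)\text{ for some }U\in\cA .
\end{equation}

\begin{theorem}\label{thm:count}
Let $\kappa$ be an infinite cardinal. If a space $U$ has a base of cardinality at most $\kappa$, then $|\Lambda(U)|\le\kappa$. Consequently, if $\cA$ is a set of at most $\kappa$ such spaces, then $D_\lambda$ is $\cA$-approximable for at most $\kappa$ values of $\lambda$.
\end{theorem}

\begin{proof}
For each $\lambda\in\Lambda(U)$, choose $\varphi_\lambda$ and $\psi_\lambda$ as in the definition. For $p\in\Sigma$, choose a member $G_{\lambda,p}$ of the base with
\[
 \varphi_\lambda(p)\in G_{\lambda,p}\subseteq\psi_\lambda^{-1}(O_p).
\]
Suppose that $G_{\lambda,p}=G_{\mu,p}$ for all $p$. The map $F=\psi_\mu\varphi_\lambda:D_\lambda\to D_\mu$ is continuous, hence monotone, and $F(p)\in O_p$ for all $p$. Lemma~\ref{lem:test} and Proposition~\ref{prop:rigid} give $\lambda=\mu$. Thus $\lambda\mapsto(G_{\lambda,p})_{p\in\Sigma}$ is injective, and $|\Lambda(U)|\le\kappa$. The last assertion follows from \eqref{eq:detect}.
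\end{proof}

To apply this to admissible categories, we need function spaces to remain countably based. We record the explicit form of this standard fact that is used in Section~\ref{sec:many}. Let $A$ and $E$ be domains with bases $(x_k)_{k\in\N}$ and $(y_n)_{n\in\N}$, repetitions being allowed. The \emph{code} of $f\in[A\to E]$ is
\[
 R_f=\{(k,n):y_n\ll f(x_k)\}\subseteq\N^2 .
\]
We have $f\le g$ if and only if $R_f\subseteq R_g$.

\begin{lemma}\label{lem:pointwise}
If $A$ and $E$ are countably based FS-domains, the sets $[\sigma]=\{f:\sigma\subseteq R_f\}$, with $\sigma\subseteq\N^2$ finite, form a base of the Scott topology of $[A\to E]$.
\end{lemma}

\begin{proof}
These sets are Scott open. Let $f$ belong to a Scott-open set $\mathcal O$. Choose finitely separated maps $\alpha$ on $A$ and $\beta$ on $E$ with $\beta f\alpha\in\mathcal O$, and let $X$ be a separating set for $\alpha$. For each $x\in X$ we have $\beta f(x)\ll f(x)$, so there is $(k,n)\in R_f$ with $x_k\le x$ and $\beta f(x)\le y_n$. Let $\sigma$ consist of these pairs, so that $f\in[\sigma]$. If $g\in[\sigma]$ and $\alpha(x')\le x\le x'$ with $x\in X$, then
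\[
 \beta f\alpha(x')\le\beta f(x)\le y_n\le g(x_k)\le g(x').
\]
Hence $g\ge\beta f\alpha$, and $[\sigma]\subseteq\mathcal O$.
\end{proof}

\begin{theorem}\label{thm:universal}
\leavevmode
\begin{enumerate}
\item No countably based domain has every countably based FS-domain as a retract. The least cardinality of a base of a topological space with this property is $\cc$.
\item The least cardinality of a set $\cG$ of countably based FS-domains with $\langle\cG\rangle=\FS$ is $\cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound in (1) follows from Proposition~\ref{prop:fs} and Theorem~\ref{thm:count}. It is attained by the topological product of representatives of all isomorphism types of countably based FS-domains.

For (2), suppose that $\kappa=\max\{|\cG|,\aleph_0\}<\cc$. Take $\cG$ together with representatives of the finite pointed posets, and let $\cA$ be the closure of this set under binary products and function spaces. Then $|\cA|\le\kappa$, and the members of $\cA$ are countably based by Lemma~\ref{lem:pointwise}. By Lemma~\ref{lem:closure}, every member of $\langle\cG\rangle$ is $\cA$-approximable. So $\langle\cG\rangle$ contains at most $\kappa$ of the $D_\lambda$. Conversely, $\cc$ generators suffice by Lemma~\ref{lem:countable}.
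\end{proof}

\begin{remark}
The cone domains $D_K=(-K)\cup\{\bot\}$ of \cite{Keimel,Chen} cannot take the place of the $D_\lambda$. Let $K\subseteq\R^n$ be a proper cone, let $u\in\Int K$, and let $\ell$ be a linear form that is positive on $K\setminus\{0\}$. The maps $L_k(x)=x+\ell(x)u/k$ increase to the identity of $D_K$. Since $L_k$ sends $K\setminus\{0\}$ into $\Int K$, there is a rational polyhedral cone $K'$ with $K\subseteq K'\subseteq L_k^{-1}K$, and $L_k$ factors through $D_{K'}$. Thus all cone domains are approximable through one countable family. As in the last proof, the admissible category that they generate contains only countably many $D_\lambda$.
\end{remark}

\section{There are exactly $2^\cc$ categories between $\RB$ and $\FS$}\label{sec:many}

By the previous section, finitely many $D_\mu$ generate only countably many $D_\lambda$. We now show that this dependence relation has the Baire property. Mycielski's theorem will then provide continuum many independent parameters.

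\begin{definition}
Let $S$ be a Polish space. A family $(E_s)_{s\in S}$ of countably based domains is a \emph{Baire family} if one can choose bases $(y^s_n)_{n\in\N}$ of $E_s$ so that each set $\{s:y_k^s\ll y_n^s\}$ has the Baire property.
\end{definition}

Constant families are Baire families. By Proposition~\ref{prop:fs}, so is the family $s\mapsto D_{s_i}$ on $S=(0,1)^k$, for each $i\le k$.

We use the description of Scott-continuous maps by approximable relations \cite[Section~2.2.6]{AJ}. Write $\prec$ for the way-below relation between indices of basis elements, and put $R[k]=\{n:(k,n)\in R\}$. A set $R\subseteq\N^2$ is the code of a Scott-continuous map if and only if, for every $k$, the set $R[k]$ is a nonempty $\prec$-directed $\prec$-lower set and $R[k]=\bigcup_{l\prec k}R[l]$. These conditions quantify only over $\N$. Hence, wherever the relations $\prec$ are Borel in a parameter $s$, being a code is a Borel condition on the pair $(s,R)$.

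\begin{lemma}\label{lem:baire}
If $(A_s)$ and $(E_s)$ are Baire families of FS-domains, then so are $(A_s\times E_s)$ and $([A_s\to E_s])$.
\end{lemma}

\begin{proof}
For products, take pairs of basis elements. For function spaces, Theorem~\ref{thm:dst}(1) gives a dense $G_\delta$ set $S_0\subseteq S$ on which both relations $\prec$ are Borel. Then
\[
 Y=\{(s,R_f):s\in S_0,\ f\in[A_s\to E_s]\}
\]
is Borel. For finite $\tau\subseteq\N^2$, let $c_s(\tau)$ be the intersection of all $R\supseteq\tau$ with $(s,R)\in Y$, taken to be $\N^2$ if there are none. Each set $\{s\in S_0:(k,n)\notin c_s(\tau)\}$ is analytic. After shrinking $S_0$, we may therefore assume that all maps $s\mapsto c_s(\tau)$ are Borel. In a domain, $f\ll g$ holds exactly when $g$ is interior to ${\uparrow}f$. So Lemma~\ref{lem:pointwise} gives
\begin{equation}\label{eq:wb}
 f\ll g\quad\Longleftrightarrow\quad\tau\subseteq R_g\text{ and }R_f\subseteq c_s(\tau)\text{ for some finite }\tau .
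\end{equation}

For finite $\sigma,\tau\subseteq\N^2$, apply Theorem~\ref{thm:dst}(2) to the Borel set
\[
 \{(s,R)\in Y:\sigma\subseteq R\subseteq c_s(\tau)\}.
\]
Where its section at $s$ is nonempty, we obtain a map $h^s_{\sigma,\tau}$ with code in that section. For the other $s\in S_0$, let $h^s_{\sigma,\tau}$ be the constant map $\bot$, whose code is $c_s(\emptyset)$. The code of $h^s_{\sigma,\tau}$ is Baire measurable in $s$. By \eqref{eq:wb}, the way-below relations between these maps have the Baire property.

It remains to check that they form a basis. Given $f\ll g$, interpolate $f\ll f'\ll g$. Choose $\sigma$ and $\tau$ with
\[
 f'\in[\sigma]\subseteq\{h:f\ll h\},\qquad g\in[\tau]\subseteq{\uparrow}f'.
\]
The section above contains $R_{f'}$, so it is nonempty, and $f\ll h^s_{\sigma,\tau}\ll g$. On the meagre set $S\setminus S_0$ we choose arbitrary countable bases.
\end{proof}

\begin{lemma}\label{lem:meagre}
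If $(U_s)_{s\in S}$ is a Baire family, then $\{(s,\lambda):\lambda\in\Lambda(U_s)\}$ is meagre in $S\times(0,1)$.
\end{lemma}

\begin{proof}
Let $S_0$ be a dense $G_\delta$ set on which the relation $\prec$ of $U_s$ is Borel. Enumerate $\bot$ and the rational points of $H$ as $(p_n)$. This is a basis of every $D_\lambda$, it contains $\Sigma$, and its relation $\prec$ is Borel in $\lambda$.

For $s\in S_0$, we have $\lambda\in\Lambda(U_s)$ if and only if there are a code $R$ of a map $D_\lambda\to U_s$ and a code $R'$ of a map $U_s\to D_\lambda$ with the following property: for each $p_k\in\Sigma$ there are $l$ and $n$ such that
\[
 (k,l)\in R,\qquad(l,n)\in R',\qquad p_n\in O_{p_k}.
\]
Thus the part of our set that lies over $S_0$ is analytic. Its sections are countable by Theorem~\ref{thm:count}, so it is meagre by Theorem~\ref{thm:dst}(1) and (3). The remaining part lies in the meagre set $(S\setminus S_0)\times(0,1)$.
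\end{proof}

\begin{theorem}\label{thm:main}
Let $\cG$ be a countable, possibly empty, set of countably based FS-domains. There is a Cantor set $\Gamma\subseteq(0,1)$ such that, for all $I\subseteq\Gamma$ and $\lambda\in\Gamma$,
\[
 D_\lambda\in\bigl\langle\cG\cup\{D_\mu:\mu\in I\}\bigr\rangle\quad\Longleftrightarrow\quad\lambda\in I .
\]
Consequently, the power set of $\R$ order-embeds in the lattice of admissible categories containing $\cG$, and there are exactly $2^\cc$ such categories.
\end{theorem}

\begin{proof}
Consider the terms $T(X_1,\dots,X_k)$, $k\ge0$, built with $\times$ and $\to$ from variables, members of $\cG$, and representatives of the finite pointed posets. There are countably many terms. By Lemma~\ref{lem:baire} and induction, $T(D_{\mu_1},\dots,D_{\mu_k})$ is a Baire family over $(0,1)^k$. By Lemma~\ref{lem:meagre}, the set
\[
 R_T=\bigl\{(\mu_1,\dots,\mu_k,\lambda):\lambda\in\Lambda\bigl(T(D_{\mu_1},\dots,D_{\mu_k})\bigr)\bigr\}
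\]
is meagre. Theorem~\ref{thm:dst}(4) gives a Cantor set $\Gamma$ such that no tuple of distinct points of $\Gamma$ lies in any $R_T$.

Let $I\subseteq\Gamma$ and $\lambda\in\Gamma\setminus I$. Let $\cA$ be the set of all values $T(D_{\mu_1},\dots,D_{\mu_k})$ with distinct $\mu_1,\dots,\mu_k\in I$. A variable may occur several times in a term, so $\cA$ is closed under binary products and function spaces. By Lemma~\ref{lem:closure}, every member of $\langle\cG\cup\{D_\mu:\mu\in I\}\rangle$ is $\cA$-approximable. By \eqref{eq:detect} and the choice of $\Gamma$, the domain $D_\lambda$ is not. This proves the equivalence, the other implication being trivial.

Since $|\Gamma|=\cc$, we obtain the embedding and at least $2^\cc$ categories. Lemma~\ref{lem:countable} gives the upper bound.
\end{proof}

The set $\Gamma$ comes from a category argument, and we do not know whether it can be replaced by an interval. This does not affect the count.

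We finish with the subprobabilistic powerdomain $\Vsub$. Jung and Tix \cite{JT} asked for a cartesian closed category of domains that is closed under it, and the first solution was given in \cite{FVA}. The corollary below relies on the preprint \cite[Theorem~1.1]{XSZ}, which states that $\Vsub(D)$ is an FS-domain for every pointed FS-domain $D$. No other result of this paper uses that theorem.

\begin{corollary}\label{cor:prob}
There are exactly $2^\cc$ admissible categories closed under $\Vsub$.
\end{corollary}

\begin{proof}
If $E$ has a basis $(y_n)$, then the simple subprobability valuations with positive rational coefficients and atoms in this basis form a basis of $\Vsub(E)$. Moreover, $\sum_ir_i\delta_{x_i}\ll\sum_lr'_l\delta_{x'_l}$ holds if and only if
\[
 \sum_{i\in J}r_i<\sum\{r'_l:x_i\ll x'_l\text{ for some }i\in J\}
\]
for every nonempty set $J$ of indices; see \cite{Jones} and \cite[Section~IV-9]{Gierz}. Each such relation depends on finitely many way-below relations in $E$. Hence $\Vsub$ preserves Baire families, and by \cite{XSZ} it preserves FS-domains.

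The functor $\Vsub$ preserves directed suprema of maps \cite{Jones}. So the category in Lemma~\ref{lem:closure} is closed under $\Vsub$ whenever $\cA$ is. Now repeat the proof of Theorem~\ref{thm:main}, allowing $\Vsub$ in the terms, and associate with each $I\subseteq\Gamma$ the category of $\cA$-approximable FS-domains. These categories are pairwise distinct, and Lemma~\ref{lem:countable} again gives the upper bound.
\end{proof}

\end{document}
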